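\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sparse reinforcement lowers the critical point\\ of the one-dimensional contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the contact process on $\Z$ when a random set of sites, chosen once and for all, recovers slightly more slowly than the others.
We prove that if the sites are chosen independently, then the critical infection rate is strictly smaller than that of the homogeneous process, however small the density of the set and the change in the rate.
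This is the oriented counterpart of the Brochette percolation theorem, with the reinforced lines parallel to the time axis.
We also prove that, at the homogeneous critical rate, the infection survives for every non-empty stationary reinforced set, with no mixing or moment assumption.
Both results rest on a bound, valid in every environment, for the time that the rightmost infected site spends on the reinforced set.
\end{abstract}

\section{Introduction}

The contact process \cite{Harris} is the basic model of an infection spreading on a lattice.
On $\Z$, each infected site infects each of its two neighbours at rate $\lambda$ and recovers at rate one.
There is a critical value $\lambda_c\in(0,\infty)$ above which a finite infection may last forever, and at $\lambda_c$ itself the infection dies out \cite{BG}.
Since \cite{BDS,Liggett92}, much work has been devoted to the effect of a random environment on this picture.
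An environment that is constant in time produces columns in space-time, hence dependencies of infinite range, and in one dimension these columns cannot be bypassed.

In this article we ask whether a very weak and very sparse favourable environment is able to move the critical point.
Given $\eps\in(0,1)$ and a set $S\subseteq\Z$ of \emph{reinforced} sites, we lower the recovery rate to $1-\eps$ on $S$ and leave all other rates untouched.
We write $P^S_\lambda$ for the law of this process, and say that it \emph{survives} if the infection started from the origin has positive probability of never disappearing.

For Bernoulli percolation on $\Z^2$ reinforced along random columns, the question was answered by Duminil-Copin, Hil\'ario, Kozma and Sidoravicius \cite{DHKS}.
For oriented percolation reinforced along random lines \emph{transversal} to the time axis, percolation at the homogeneous critical point was recently proved by Leproult and Vares \cite{LV}.
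To our knowledge, the case of lines \emph{parallel} to the time axis, which is the case of the contact process in a static environment, has remained open.
Our first result settles it.

\begin{theorem}\label{t:main}
Let $\eps\in(0,1)$ and $\rho\in(0,1]$, and let each site belong to $S$ with probability $\rho$, independently.
There is $\lambda=\lambda(\eps,\rho)<\lambda_c$ such that, for almost every $S$, the process with law $P^S_\lambda$ survives.
\end{theorem}

\begin{remark}
\begin{enumerate}[\quad a)]
\item By monotonicity, the same conclusion holds for any i.i.d.\ recovery rates in $(0,1]$ that are not almost surely equal to one.
\item At the value of $\lambda$ in the theorem, the process is subcritical in the gaps of $S$, and these gaps are unbounded if $\rho<1$.
\end{enumerate}
\end{remark}

Let us explain where the difficulty lies.
A local modification in the style of Aizenman and Grimmett \cite{AG} carries the effect of a reinforced site across a gap of length $K$ at a price $e^{-CK}$.
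Such gaps have frequency $(1-\rho)^K$, so this price is too high when $\rho$ is small.
In \cite{DHKS} the obstacle is overcome with the theory of near-critical planar percolation.
In \cite{LV} one uses that the rightmost infected site meets every reinforced line, and that the model is still invariant under spatial translations.
Here both properties are lost: the rightmost infected site could spend most of its time inside long gaps.

Our approach is to bound from \emph{above} the time that this site spends on $S$ before it has advanced by a given distance.
The bound holds for every set $S$.
As a consequence, survival at the critical rate needs no independence at all.

\begin{theorem}\label{t:stationary}
Let $\eps\in(0,1)$, and let $S$ be an almost surely non-empty random subset of $\Z$ whose law is translation invariant.
For almost every $S$, the process with law $P^S_{\lambda_c}$ survives.
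\end{theorem}

\begin{remark}
In the generality of Theorem~\ref{t:stationary} we do not prove that the critical point moves; see Section~\ref{s:open}.
\end{remark}

\paragraph{Related works.}
Conditions for survival and extinction of the contact process in a random environment are given in \cite{BDS,Liggett92,Andjel,Klein}.
They concern parameters far from the homogeneous critical point.
Madras, Schinazi and Schonmann \cite{MSS} studied sparse deterministic perturbations of the critical process.
Andjel and Rolla \cite{AR} proved that the critical process survives if the infection rate is raised at the two ends of the infected region, so that the reinforcement travels with the process.
Oriented models whose environment depends only on time are treated in \cite{KSV,Catalan,LV}.
For further results on random reinforcement in the unoriented setting, see \cite{BSSS} and the references there.

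\paragraph{Overview of the proofs.}
Durrett \cite{D80} observed that adding an infected site to the right of all others increases the expected position of the right edge by at least one, at all later times.
This observation also underlies \cite{AR,Catalan,LV}.
It requires translation invariance, so we apply it to a process whose reinforcement is switched off when the edge first reaches $n$.
Each unit of time spent on $S$ then yields an expected gain of at least $\eps$, while the total gain is at most of order $n$.
The expected time spent on $S$ is therefore $O(n/\eps)$.

For Theorem~\ref{t:stationary}, we note that whenever the edge falls behind a reinforced site, it must later pass through that site again.
Thus it falls behind only finitely many times, and survival follows.

For Theorem~\ref{t:main}, the same bound shows that if $S$ has no gap of length $K$, then the edge has speed at least of order $K^{-6}$.
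By the pigeonhole principle, there is a scale below $\exp(C\log^2K)$ at which crossing times are concentrated.
At this scale a gap of length $K$ is very unlikely, and we obtain columns in which the infection persists with high probability.
Runs of such columns provide a finite-size criterion, which remains valid slightly below $\lambda_c$.
We conclude with a multi-scale argument on a fixed hierarchy of intervals, in which the environment and the crossings are estimated separately.
This static form of renormalization is the one used for stretched lattices in \cite{HSST1,HSST2}.

\paragraph{Organization of the paper.}
Section~\ref{s:notation} introduces the graphical construction.
Section~\ref{s:edge} contains the bound on the edge and its consequences for crossing times.
Good columns are constructed at the critical rate in Section~\ref{s:good}, and at all scales in Section~\ref{s:environment}.
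Theorems~\ref{t:main} and \ref{t:stationary} are proved in Sections~\ref{s:main} and \ref{s:stationary}.

\section{Definition of the model and further notation}\label{s:notation}

We place independent Poisson processes on $\Z\times\mathbb{R}$: arrows from $x$ to each of $x\pm1$ at rate $\lambda$, \emph{ordinary} marks at $x$ at rate $1-\eps$, and \emph{optional} marks at $x$ at rate $\eps$.
A mark at $x$ is \emph{active} if it is ordinary or if $x\notin S$.
A \emph{path} is a right-continuous function from a time interval to $\Z$ that jumps only along arrows and avoids active marks.
The set $\xi^A_t$ consists of the sites reached at time $t$ by paths starting in $A$ at time $0$.

We write $P^S$ and $E^S$ when $\lambda=\lambda_c$, so that $P^\varnothing$ is the homogeneous critical process.
When $S$ is random, $\PP$ and $\EE$ refer to the joint law of $S$ and the Poisson processes.
Events asserting the existence of paths are positively correlated by the Harris--FKG inequality, and their probabilities increase with $S$.
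The origin infects any given finite set with positive probability.
To prove survival, it therefore suffices to find a finite set from which the infection may last forever.

Let $r^A_t=\sup\xi^A_t$, and define the \emph{edge} and its hitting times by
\[
r_t=r_t^{(-\infty,0]},\qquad \sigma_n=\inf\{t: r_t=n\}.
\]
The edge moves to the right only by unit steps, and these occur at rate $\lambda$.
The mean $a_t=E^\varnothing[r_t]$ is finite and at most $\lambda_ct$.
The edge speed of the homogeneous critical process is $\inf_{t>0}a_t/t$, and it is non-negative; see \cite{D80} and \cite[Chapter~VI, Section~2]{Liggett85}.
In other words,
\begin{equation}\label{e:nonneg}
a_t\ge0\quad\text{for all }t\ge0.
\end{equation}
This is the only property of $\lambda_c$ that we use.

\paragraph{Crossings.}
A \emph{left-right crossing} of $I=[a,b]$ during $[s,u]$ is a path in $I$ from $a$ to $b$ whose time interval is contained in $[s,u]$.
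Right-left crossings are defined symmetrically.
A crossing of $I$ contains a crossing of every subinterval of $I$.
We use the events
\begin{align*}
X(I;s,u)&=\{I\text{ is crossed in both directions during }[s,u]\},\\
V(I;s,u)&=\{\text{some path stays in }I\text{ from time }s\text{ to time }u\}.
\end{align*}
Let $\tau_{a,b}(s)$ be the least $u$ such that $[a,b]$ has a left-right crossing during $[s,u]$, and let $\tau_{a,b}=\tau_{a,b}(0)$.
Almost surely, it depends only on the arrows within $[a,b]$ and on the active marks in the open interval $(a,b)$.
Clearly $\tau_{0,n}\le\sigma_n$.
Independent attempts in disjoint time intervals give
\begin{equation}\label{e:restart}
P^S_\lambda(\tau_{a,b}>jt)\le P^S_\lambda(\tau_{a,b}>t)^j,\qquad j\in\mathbb{N}.
\end{equation}
For $x_0<\dots<x_m$, put $t_0=s$ and $t_i=\tau_{x_{i-1},x_i}(t_{i-1})$.
By induction on $i$, a crossing of $[x_0,x_m]$ that starts after time $s$ cannot reach $x_i$ before $t_i$.
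Hence
\begin{equation}\label{e:super}
\tau_{x_0,x_m}(s)\ge t_m.
\end{equation}
Given $S$, the increments $t_i-t_{i-1}$ are independent and distributed as $\tau_{x_{i-1},x_i}$.

Distinct arrows occur at distinct times, so two paths cannot exchange their order without meeting.
This gives two ways of gluing paths.

\begin{lemma}\label{l:glue}
Let $\gamma,\gamma'$ be paths in $I$, both defined on $[s,u]$.
On $X(I;s,u)$, there is a path in $I$ from $(\gamma(s),s)$ to $(\gamma'(u),u)$.
If $\gamma\le\gamma'$ throughout, then a left-right crossing is enough.
\end{lemma}

\begin{proof}
If $\gamma\le\gamma'$, a left-right crossing meets $\gamma$, and then or later it meets $\gamma'$.
The case $\gamma\ge\gamma'$ is symmetric.
In all other cases $\gamma$ and $\gamma'$ meet.
\end{proof}

\begin{lemma}\label{l:chain}
Let $K_1,\dots,K_m$ be subintervals of $I=[a,b]$, ordered from left to right and overlapping at most in endpoints.
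Put $H_0=[a,\max K_1]$, $H_m=[\min K_m,b]$, and $H_t=[\min K_t,\max K_{t+1}]$ for $0<t<m$.
Suppose that $V(K_t;(t-1)T,(t+1)T)$ occurs for $1\le t\le m$, and that $H_t$ has a left-right crossing during $[tT,(t+1)T]$ for $0\le t\le m$.
Then $I$ has a left-right crossing during $[0,(m+1)T]$.
\end{lemma}

\begin{proof}
Let $\gamma_t$ be the path in $K_t$.
The crossing of $H_0$ meets $\gamma_1$ by time $T$.
For $0<t<m$, Lemma~\ref{l:glue} joins $\gamma_t$ at time $tT$ to $\gamma_{t+1}$ at time $(t+1)T$.
Finally, $\gamma_m$ meets the crossing of $H_m$ after time $mT$.
\end{proof}

\section{The edge and the reinforced sites}\label{s:edge}

Throughout this section $\lambda=\lambda_c$ and $S$ is deterministic.
Let $N_n$ be the number of steps to the right that the edge makes from sites of $S$ up to time $\sigma_n$.
The next lemma is the basis of both theorems.

\begin{lemma}[Time on the reinforced set]\label{l:time}
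There is an absolute constant $C_0\ge1$ such that, for all $S\subseteq\Z$, $\eps\in(0,1)$ and $n\ge1$,
\begin{equation}\label{e:time}
E^S\int_0^{\sigma_n}\one\{r_s\in S\}\,ds\le\frac{C_0n}{\eps},
\qquad\text{and hence}\qquad
E^S[N_n]\le\frac{\lambda_cC_0n}{\eps}.
\end{equation}
\end{lemma}

\begin{proof}
We first recall Durrett's inequality \cite{D80}.
If $B\subseteq(-\infty,x-1]$ is infinite, then additivity gives
\[
r_t^{B\cup\{x\}}-r_t^B=\big(r_t^{\{x\}}-r_t^B\big)^+
\ge\big(r_t^{\{x\}}-r_t^{(-\infty,x-1]}\big)^+
=r_t^{(-\infty,x]}-r_t^{(-\infty,x-1]}.
\]
By translation invariance,
\begin{equation}\label{e:durrett}
E^\varnothing\big[r_t^{B\cup\{x\}}-r_t^B\big]\ge1.
\end{equation}

Fix $T>0$.
For $s\in[0,T]$, let $\xi^{(s)}$ be the process started from $(-\infty,0]$ that ignores the optional marks on $S$ up to time $s\wedge\sigma_n$, and uses all marks afterwards.
Let $R_s$ be its rightmost site at time $T$.
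These variables are integrable and non-decreasing in $s$, and $R_0$ has mean $a_T$.

Let $s+h\le T$.
On the event $\{s<\sigma_n,\ r_s\in S\}$, put $x=r_s$ and let $G$ be the event that, during $(s,s+h]$, the site $x$ carries an optional mark, no ordinary mark, and no end of an arrow.
Given the past up to time $s$, its probability is
\[
(1-e^{-\eps h})\,e^{-(1-\eps+4\lambda_c)h}=\eps h\,(1+O(h)).
\]
On $G$ the reinforced edge stays at $x$, so $\sigma_n>s+h$.
Moreover,
\[
\xi^{(s)}_{s+h}\subseteq(-\infty,x-1]
\qquad\text{and}\qquad
\xi^{(s+h)}_{s+h}\supseteq\xi^{(s)}_{s+h}\cup\{x\}.
\]
After time $s+h$ both processes are homogeneous, so \eqref{e:durrett} yields
\[
E^S[R_{s+h}-R_s]\ge\eps h\,(1+O(h))\,P^S(s<\sigma_n,\ r_s\in S).
\]
Sum over $s=0,h,\dots,T-h$ and let $h\to0$.
As the edge is a step function, we get
\[
E^S[R_T]\ge a_T+\eps\,E^S\int_0^{T\wedge\sigma_n}\one\{r_s\in S\}\,ds.
\]
On the other hand, at time $T\wedge\sigma_n$ the process is contained in $(-\infty,n]$.
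The strong Markov property gives $E^S[R_T]\le n+\sup_{s\le T}a_s$.
Therefore
\begin{equation}\label{e:almost}
\eps\,E^S\int_0^{T\wedge\sigma_n}\one\{r_s\in S\}\,ds\le n+\sup_{s\le T}a_s-a_T.
\end{equation}

If $s\mapsto a_s$ is bounded above, then $\sup_{s\le T}a_s-a_T$ is bounded, by \eqref{e:nonneg}.
Otherwise, since $a_s\le\lambda_cs$, there are arbitrarily large $T$ for which this difference is at most one.
In either case, letting $T\to\infty$ along a suitable sequence proves the first bound in \eqref{e:time}.
The second follows because steps to the right occur at rate $\lambda_c$.
\end{proof}

We first apply the lemma with $S=\Z$ and $\eps$ small, to obtain polynomial bounds for the critical process.
For critical oriented percolation, sharper bounds are known \cite{DTT}.

\begin{lemma}[Traversal of a gap]\label{l:gap}
There are absolute constants $c_0,c_1>0$ such that, for every $S$ and every $K\ge1$, with $t_K=4C_0K^3$:
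\begin{enumerate}[\quad a)]
\item $P^S(\tau_{0,K}\le t_K)\ge c_0$;
\item with $P^S$-probability at least $c_1K^{-3}$, a path from $(0,0)$ reaches $K$ by time $t_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By monotonicity we may take $S=\varnothing$.
Let $Q$ be the law of the process with infection rate $\lambda_c$ and recovery rate $1-\eps'$ everywhere, where $\eps'=1/(2K^2)$.
By Lemma~\ref{l:time}, the $Q$-mean of $\sigma_K$ is at most $2C_0K^3$.
Thus $Q(\tau_{0,K}\le t_K)\ge1/2$.

This event involves active marks only in a region of total length $v\le Kt_K$.
If $N$ is their number, the density of $Q$ with respect to $P^\varnothing$ on that region is $(1-\eps')^Ne^{\eps'v}$.
Its second moment is $\exp(\eps'^2v)\le e^{C_0}$.
The Cauchy--Schwarz inequality gives a), with $c_0=e^{-C_0}/4$.

For b), let $F_j$ be the event that some arrow from $0$ to $1$ during $[j,j+1]$ is continued by a path in $[1,K]$ that reaches $K$ by time $j+t_K$.
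The events $F_j$ with $0\le j<\lceil t_K\rceil$ have equal probabilities and cover the event in a).
So $P^\varnothing(F_0)\ge c_0/\lceil t_K\rceil$.
Independently of $F_0$, the origin has no mark during $[0,1]$ with probability $e^{-1}$.
\end{proof}

\begin{lemma}[Traversal with bounded gaps]\label{l:dense}
There is $C_1=C_1(\eps)$ such that, if every $K$ consecutive sites contain a point of $S$, then
\[
E^S[\tau_{a,a+n}]\le C_1K^6n\qquad\text{for all }a\in\Z,\ n\ge1.
\]
\end{lemma}

\begin{proof}
Take $a=0$ and divide time into windows of length $t_K$.
Call a window \emph{successful} if at some time in it the edge is $K$ sites to the right of its position at the start of the window.
By Lemma~\ref{l:gap}~b), this has conditional probability at least $c_1K^{-3}$ given the past.
In a successful window the edge steps to the right from $K$ consecutive sites, one of which is in $S$.

Let $Z$ be the number of windows that begin before $\sigma_n$.
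Each successful one among them, except perhaps the last, contributes to $N_n$.
Hence $c_1K^{-3}E^S[Z]\le E^S[N_n]+1$.
Since $\tau_{0,n}\le\sigma_n\le t_KZ$, the claim follows from \eqref{e:time}.
\end{proof}

\section{Good and bad columns}\label{s:good}

From now until Section~\ref{s:stationary}, the set $S$ is as in Theorem~\ref{t:main}.
Given a width $L\in\mathbb{N}$, the \emph{columns} are the intervals $J_i=[iL,(i+1)L]$.

\begin{definition}
Given $S$ and $\lambda$, the index $i$ is \emph{$(L,T,\eta)$-good} if
\[
P^S_\lambda\big(V(J_i;0,2T)\big)\ge1-\eta
\qquad\text{and}\qquad
P^S_\lambda\big(X(J_i\cup J_{i+1};0,T)\big)\ge1-\eta.
\]
Otherwise it is \emph{bad}.
\end{definition}

Being good is an increasing property of $S\cap(J_i\cup J_{i+1})$.
In particular, indices that differ pairwise by at least three are independent.

The aim of this section is the following finite-size estimate at the critical rate.

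\begin{lemma}\label{l:trigger}
Let $\lambda=\lambda_c$. For all large $L$,
\[
\PP\big(0\text{ is }(L,L^4,\tfrac12L^{-6})\text{-good}\big)\ge1-L^{-6}.
\]
\end{lemma}

We deduce it from two lemmas.
The first says that a run of good columns sustains the infection for an exponentially long time.
The second says that good columns are common at some scale.

\begin{lemma}[Runs]\label{l:runs}
There is an absolute constant $\eta_*\in(0,1)$ with the following property, for all $S$, $\lambda$, $L$ and $T$.
If the indices $i+1,\dots,i+n$ are $(L,T,\eta_*)$-good and $I=J_{i+1}\cup\dots\cup J_{i+n+1}$, then
\[
P^S_\lambda\big(V(I;0,u)^c\big)\le(u/T+2)\,e^{-n}\qquad\text{for all }u>0.
\]
\end{lemma}

\begin{lemma}[Seeds]\label{l:seed}
Let $\lambda=\lambda_c$.
There are $W\in\mathbb{N}$ and $\Theta\ge1$ such that
\[
\PP\big(0\text{ is }(W,\Theta,\eta_*)\text{-good}\big)\ge49/50.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:trigger}]
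By Lemma~\ref{l:gap}~a), its mirror image and \eqref{e:restart}, for every $S$,
\[
P^S\big(X([0,2L];0,L^4)^c\big)\le2(1-c_0)^{\lfloor L/(32C_0)\rfloor}\le\tfrac12L^{-6}.
\]
For the other condition, consider columns of width $W$ and put $n=\lceil12\log L\rceil$.
By the FKG inequality for $S$, any $n$ consecutive indices are all $(W,\Theta,\eta_*)$-good with probability at least $(49/50)^n\ge\frac12L^{-1/4}$.
The interval $[0,L]$ has room for $L/(2W(n+2))$ independent such runs.
So, outside an event of probability at most $\exp(-L^{1/2})\le L^{-6}$, one of them consists of good indices.
In that case Lemma~\ref{l:runs} gives
\[
P^S\big(V([0,L];0,2L^4)^c\big)\le(2L^4+2)L^{-12}\le\tfrac12L^{-6}.\qedhere
\]
\end{proof}

\subsection{Runs of good columns}

\begin{proof}[Proof of Lemma~\ref{l:runs}]
This is the usual contour argument, as in \cite{D84}.
Take $i=0$ and $m=\lceil u/T\rceil$.
Call $(j,t)\in\{1,\dots,n\}\times\{0,\dots,m\}$ \emph{open} if $V(J_j;tT,(t+2)T)$ occurs and $J_j\cup J_{j+1}$ is crossed in both directions during each of $[tT,(t+1)T]$ and $[(t+1)T,(t+2)T]$.
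Each site is closed with probability at most $3\eta_*$.
Sites at mutual $\ell^\infty$-distance at least three are independent.

Allow steps from $(j,t)$ to $(j',t+1)$ with $|j-j'|\le1$.
By Lemma~\ref{l:glue}, a chain of open sites from row $0$ to row $m$ implies $V(I;0,u)$.
Suppose there is no such chain.
Let $R$ consist of the sites reached by open chains from row $0$, together with an extra row $-1$.
Orient each dual edge that separates a site of $R$ from another site of the box so that $R$ is on its right.
At interior dual vertices the in-degree equals the out-degree, and in each column the eastward edges outnumber the westward ones by one.
Hence there is a self-avoiding directed dual path from the left side of the box to the right side.
Let $\ell\ge n$ be its length.

The site above an eastward edge is closed.
If two consecutive edges are vertical, then the upper of the two sites outside $R$ that they border is closed.
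Let $e$ and $w$ be the numbers of eastward and westward edges, and let $v$ be the number of pairs of consecutive vertical edges.
Since $e-w=n$,
\[
\ell\le2(e+w)+1+v\le4(e+v).
\]
A closed site is counted at most three times in $e+v$.
So the dual path determines at least $\ell/12$ closed sites, and at least $\ell/300$ of them are at mutual distance at least three.
The probability of failure is thus at most
\[
(m+1)\sum_{\ell\ge n}3^\ell(3\eta_*)^{\ell/300}\le(m+1)e^{-n},
\]
provided $\eta_*$ is small enough.
\end{proof}

\subsection{Finding the first scale}

\begin{proof}[Proof of Lemma~\ref{l:seed}]
Put $\delta=\eta_*/20000$, and let $K$ be a large integer.
Below, $C$ denotes constants that depend only on $\eps$ and $\delta$.

\medskip
\noindent\textbf{Step 1 -- filling the long gaps.}
Whenever an open interval $(jK,(j+1)K)$ contains no point of $S$, add all its sites to $S$.
Call the resulting set $S'$.
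Every $2K$ consecutive sites contain a point of $S'$.
The law of $S'$ is invariant under translations by multiples of $K$ and under $x\mapsto-x$.
Its restrictions to disjoint open intervals with endpoints in $K\Z$ are independent.
Until Step 4 we use $S'$ in place of $S$.

Let $\mu(n)=\EE[\tau_{0,nK}]$.
By \eqref{e:super}, $\mu$ is superadditive.
Applying \eqref{e:super} to intervals of length one, and using Lemma~\ref{l:dense}, we find
\begin{equation}\label{e:mu}
nK/\lambda_c\le\mu(n)\le CK^7n.
\end{equation}
The upper bound holds for each realization of $S'$.
Together with \eqref{e:restart} and Markov's inequality, it gives
\begin{equation}\label{e:second}
\EE[\tau_{0,nK}^2]\le C(K^7n)^2\le CK^{12}\mu(n)^2.
\end{equation}

\medskip
\noindent\textbf{Step 2 -- a scale at which $\mu$ is nearly additive.}
Let $m=K^{13}$ and $M=2m$.
By \eqref{e:mu}, any two of the numbers $\mu(M^j)/M^j$ are within a factor $CK^6$ of each other.
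So there is $j\le C\log K$ such that $n=M^j$ satisfies
\[
\mu(Mn)\le(1+\delta)M\mu(n).
\]
Define $W=mnK$ and $\theta=m\mu(n)$.
Then $\theta\ge1$ for large $K$, and
\begin{equation}\label{e:scale}
W\le\exp(C\log^2K),\qquad 2\,\EE[\tau_{0,W}]\le\EE[\tau_{0,2W}]\le2(1+\delta)\theta.
\end{equation}

\medskip
\noindent\textbf{Step 3 -- concentration.}
Apply \eqref{e:super} to the partition of $[0,W]$ into $m$ intervals of length $nK$.
This gives $\tau_{0,W}\ge\Sigma$, where $\Sigma$ is a sum of $m$ independent copies of $\tau_{0,nK}$ under $\PP$, and $\EE[\Sigma]=\theta$.
By \eqref{e:second} and Chebyshev's inequality,
\[
\PP(|\Sigma-\theta|>\theta/20)\le C/K\le\delta.
\]
The difference $\tau_{0,W}-\Sigma$ is non-negative, with mean at most $\delta\theta$ by \eqref{e:scale}.
Markov's inequality then yields
\begin{equation}\label{e:conc}
\PP(\tau_{0,W}<0.95\,\theta)\le\delta,\qquad
\PP\big(\tau_{0,W}\notin[0.95\,\theta,\,1.1\,\theta]\big)\le21\delta.
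\end{equation}
The same argument on $[0,2W]$ gives $\PP(\tau_{0,2W}>3\theta)\le4\delta$.
By reflection,
\begin{equation}\label{e:Xseed}
\PP\big(X([0,2W];0,3\theta)^c\big)\le8\delta.
\end{equation}

Call a crossing of $[0,W]$ \emph{punctual for time $s$} if it starts during $[s,s+0.2\,\theta]$ and ends during $[s+0.95\,\theta,s+1.1\,\theta]$.
By \eqref{e:conc}, with probability at least $1-22\delta$ we have both
\[
\tau_{0,W}(s)\in[s+0.95\,\theta,\,s+1.1\,\theta]
\qquad\text{and}\qquad
\tau_{0,W}(s+0.2\,\theta)\ge s+1.15\,\theta.
\]
On this event, a crossing that realizes $\tau_{0,W}(s)$ is punctual.
The same bound holds for right-left crossings.

\medskip
\noindent\textbf{Step 4 -- a zigzag.}
Let $s_i=0.6\,(i-1)\theta$ for $0\le i\le10$.
With probability at least $1-242\delta$, there are crossings $\pi_i$ of $[0,W]$, punctual for $s_i$, whose directions alternate.

The crossing $\pi_{i+1}$ starts while $\pi_i$ is under way, from the side at which $\pi_i$ ends.
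It is still under way when $\pi_i$ ends.
Hence the two meet, at a time $u_i\in[s_i+0.6\,\theta,\,s_i+1.1\,\theta]$.
These times are increasing in $i$, so we may pass from $\pi_i$ to $\pi_{i+1}$ at time $u_i$.
As $\pi_0$ starts before time $0$ and $\pi_{10}$ ends after time $6\theta$,
\begin{equation}\label{e:Vseed}
\PP\big(V([0,W];0,6\theta)^c\big)\le242\delta.
\end{equation}

We now return to $S$.
By \eqref{e:scale}, the probability that $S$ and $S'$ differ in $[0,2W]$ is at most
\[
2W(1-\rho)^{K-1}\le2\exp(C\log^2K)(1-\rho)^{K-1},
\]
which is less than $\delta$ for large $K$.
So, with $S$ as the environment, the two probabilities in \eqref{e:Xseed} and \eqref{e:Vseed} add up to at most $252\delta\le\eta_*/50$.
Markov's inequality proves the lemma, with $\Theta=3\theta$.
\end{proof}

\section{Environment}\label{s:environment}

We now pass below the critical rate.
Given $L_0$, define
\[
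L_{k+1}=L_k^3,\qquad T_0=L_0^4,\qquad T_{k+1}=\exp\big(L_k^{3/2}\big).
\]
For large $L_0$ we have $L_k^2\le T_k\le e^{L_k}$ for all $k$.
An index is called \emph{$k$-good} if it is $(L_k,T_k,L_k^{-6})$-good, and \emph{$k$-bad} otherwise.

\begin{lemma}[Environment]\label{l:environment}
There are an arbitrarily large $L_0$ and a $\lambda<\lambda_c$ such that
\begin{equation}\label{e:pk}
p_k:=\PP(0\text{ is $k$-bad})\le L_k^{-6}\qquad\text{for all }k\ge0.
\end{equation}
\end{lemma}

The induction step is a statement about a fixed environment.

\begin{lemma}\label{l:step}
The following holds for all large $L_0$, uniformly in $k\ge0$, $S$ and $\lambda\in[\lambda_c/2,\lambda_c]$.
If at most $12$ of the indices $0,\dots,2L_k^2-2$ are $k$-bad, then $0$ is $(k+1)$-good.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:environment}]
Fix $L_0$ large enough for Lemmas~\ref{l:trigger} and \ref{l:step}.
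The two probabilities that decide whether $0$ is $0$-good concern a bounded region of space-time, so they are continuous in $\lambda$.
There are only finitely many possibilities for $S\cap[0,2L_0]$.
Thanks to the factor $\frac12$ in Lemma~\ref{l:trigger}, \eqref{e:pk} holds at $k=0$ for some $\lambda\in[\lambda_c/2,\lambda_c)$.
Fix this $\lambda$.

If $0$ is $(k+1)$-bad, then at least $13$ of the indices in Lemma~\ref{l:step} are $k$-bad.
Five of these are congruent modulo three, and such indices are independent.
Hence, by induction,
\[
p_{k+1}\le3\,(2L_k^2\,p_k)^5\le96L_k^{-20}\le L_{k+1}^{-6}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:step}]
Write $L=L_k$, $T=T_k$ and $n=L^2$, and let $J_i$ be the columns of width $L$.

\medskip
\noindent\textbf{Part 1 -- persistence.}
Among $0,\dots,n-2$ there are at least $n/14$ consecutive $k$-good indices.
Since $L^{-6}\le\eta_*$, Lemma~\ref{l:runs} gives
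\[
P^S_\lambda\big(V([0,L_{k+1}];0,2T_{k+1})^c\big)
\le\big(2\exp(L^{3/2})+2\big)\,e^{-L^2/14}\le L_{k+1}^{-6}.
\]

\medskip
\noindent\textbf{Part 2 -- traversal.}
In any environment, an interval of length $w$ is crossed in a given direction within time $w$ with probability at least $\kappa^w$, where $\kappa=(1-e^{-\lambda_c/2})e^{-2}$.
Indeed, it suffices that in each unit of time the next arrow appears and its two sites carry no mark.

Apply Lemma~\ref{l:chain} to $I=[0,2L_{k+1}]$, taking for $K_1,\dots,K_m$ the columns with $k$-good index in $\{0,\dots,2n-2\}$.
At most $14$ of the intervals $H_t$ are not of the form $J_i\cup J_{i+1}$ with $i$ a $k$-good index, and each of these has length at most $14L\le T$.
Every other event required by that lemma has probability at least $1-L^{-6}$.
By the FKG inequality,
\[
P^S_\lambda\big(\tau_{0,2L_{k+1}}\le2nT\big)\ge(1-L^{-6})^{4n}\kappa^{196L}\ge\tfrac12\kappa^{196L}.
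\]
Since $2nT\le e^{2L}$, \eqref{e:restart} implies
\[
P^S_\lambda\big(\tau_{0,2L_{k+1}}>T_{k+1}\big)
\le\exp\Big(-\tfrac12\kappa^{196L}\big\lfloor e^{L^{3/2}-2L}\big\rfloor\Big)\le\tfrac12L_{k+1}^{-6}.
\]
The mirror image of Lemma~\ref{l:chain} gives the same bound for right-left crossings.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

\begin{proof}
Take $L_0$ and $\lambda<\lambda_c$ from Lemma~\ref{l:environment}.
Put $n_k=L_k^2$, and let $J^k_i$ be the columns of width $L_k$.
We have $\sum_k2n_kp_k<\infty$.
By the Borel--Cantelli lemma, for almost every $S$ and all large $k$, all the indices $0,\dots,2n_k-2$ are $k$-good.
Fix such an $S$.

Let $A_k$ be the intersection of the events
\[
V\big(J^k_i;tT_k,(t+2)T_k\big)\cap X\big(J^k_i\cup J^k_{i+1};tT_k,(t+1)T_k\big)
\]
over $0\le i\le2n_k-2$ and $0\le t\le4n_k$.
For large $k$, a union bound gives $P^S_\lambda(A_k^c)\le20L_k^{-2}$.
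So there is $k_0$ such that, with positive probability, $A_k$ occurs for all $k\ge k_0$.

Set $s_k=4n_kT_k$, and note that $s_k\le s_{k+1}/2$.
The event $A_k$ has two consequences:
\begin{itemize}
\item by Lemma~\ref{l:glue}, there is a path $\gamma_k$ in $[0,2L_k]$ defined on $[0,s_k]$;
\item by Lemma~\ref{l:chain} and its mirror image, $X([0,2L_{k+1}];s_k/2,s_k)$ occurs.
\end{itemize}
On $A_k\cap A_{k+1}$, Lemma~\ref{l:glue} therefore joins $\gamma_k$ at time $s_k/2$ to $\gamma_{k+1}$ at time $s_k$.
We then follow $\gamma_{k+1}$ until time $s_{k+1}/2$, and repeat.
This produces an infinite path starting in $[0,2L_{k_0}]$ at time $0$, so the process survives.
\end{proof}

\section{Stationary environments}\label{s:stationary}

In this section $\lambda=\lambda_c$.
We first check that the edge reaches every level.

\begin{lemma}\label{l:finite}
For every $S$ and $n\ge1$, we have $P^S(\sigma_n<\infty)=1$.
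\end{lemma}

\begin{proof}
By monotonicity we may take $S=\varnothing$.
Let $M=\sup_tr_t$.
The strong Markov property and monotonicity give $P^\varnothing(M\ge jn)\le P^\varnothing(M\ge n)^j$.
If $P^\varnothing(M\ge n)<1$, then $M$ is therefore integrable.

Whenever the edge is above $-b$, it has a probability bounded away from zero of passing any given level within one unit of time.
By the conditional Borel--Cantelli lemma, $r_t\to-\infty$ almost surely on $\{M<\infty\}$.
Since $r_t\le M$, Fatou's lemma then gives $a_t\to-\infty$, which contradicts \eqref{e:nonneg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stationary}]
For $x\in\Z$ and $1\le L<L'$, consider the right edge of the process started from $(-\infty,x+L]$.
Let $\psi_{L,L'}(x)$ be the $P^S$-probability that it enters $(-\infty,x]$ before reaching $x+L'$.
Let $\psi_L(x)$ be the probability that it ever enters $(-\infty,x]$.
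Then $\psi_{L,L'}(x)\uparrow\psi_L(x)$ as $L'\to\infty$, and $\psi_L(x)$ decreases to a limit $\psi(x)$ as $L\to\infty$.
We claim that
\begin{equation}\label{e:beta}
\beta:=\EE\big[\one\{0\in S\}\,\psi(0)\big]=0.
\end{equation}

Suppose that $\beta>0$.
Choose $1\le\ell_0<\ell_1<\cdots$ inductively so that
\[
\EE\big[\one\{0\in S\}\,\psi_{\ell_j,\ell_{j+1}}(0)\big]\ge\beta/2\qquad\text{for all }j.
\]
Fix $J\ge1$ and $n>\ell_J$, and start the process from $(-\infty,0]$.
Let $0\le x\le n-\ell_J$ and $0\le j<J$.
At time $\sigma_{x+\ell_j}$, which is finite by Lemma~\ref{l:finite}, the process is contained in $(-\infty,x+\ell_j]$.
So, with probability at least $\psi_{\ell_j,\ell_{j+1}}(x)$, the edge enters $(-\infty,x]$ between the times $\sigma_{x+\ell_j}$ and $\sigma_{x+\ell_{j+1}}$.
If it does, then it must step from $x$ to $x+1$ between these same two times.
For different $j$ these steps are distinct.
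Hence
\[
E^S[N_n]\ge\sum_{x=0}^{n-\ell_J}\one\{x\in S\}\sum_{j=0}^{J-1}\psi_{\ell_j,\ell_{j+1}}(x).
\]
Averaging over $S$, and using stationarity and Lemma~\ref{l:time}, we obtain
\[
(n-\ell_J)\,J\beta/2\le\lambda_cC_0n/\eps.
\]
Letting $n\to\infty$ and then $J\to\infty$ gives a contradiction.
This proves \eqref{e:beta}.

Thus, almost surely, $\psi(x)=0$ for every $x\in S$.
The set $-S$ is also stationary, so the corresponding statement holds for the left edge.
Fix such an $S$ and a site $x\in S$.
Let $r'_t$ be the right edge started from $(-\infty,x+L]$, and let $l'_t$ be the left edge started from $[x-L,\infty)$.
For $L$ large, with positive probability,
\begin{equation}\label{e:apart}
l'_t<x<r'_t\qquad\text{for all }t\ge0.
\end{equation}

Consider now the process started from $[x-L,x+L]$.
Since paths cannot exchange their order without meeting, its extreme sites are $l'_t$ and $r'_t$ for as long as it is alive.
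Just before dying out it would consist of a single site, and this is excluded by \eqref{e:apart}.
Hence the process survives.
\end{proof}

\section{Open problems}\label{s:open}

Our proof of Theorem~\ref{t:main} uses independence in two ways.
It makes long gaps rare in Lemma~\ref{l:seed}, and it drives the estimates on the environment in Lemmas~\ref{l:trigger} and \ref{l:environment}.
Does every non-empty stationary ergodic set lower the critical point?
A negative answer would, by Theorem~\ref{t:stationary}, give a process that survives at its own critical point.

It would also be interesting to know the size of the shift of the critical point as $\rho\to0$.
The scales that appear in our argument are very unlikely to be optimal.

\end{document}
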